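\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rems}[theorem]{Remarks}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{NEARISOMETRIES OF BANACH SPACES\\ WITH LONG CHORDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\e$-nearisometry between Banach spaces is shown to lie within $2\e$ of a surjective isometry if its range has, in every direction, a sufficiently accurate chord of length at least $c\e$, where $c>7$ is fixed. The number $7$ and the order of the required accuracy are optimal. It also suffices to assume nearsurjectivity on a single ball.
\end{abstract}

\section{Introduction}

Throughout the paper $X$ and $Y$ are nonzero real Banach spaces. By an $\e$-{\it nearisometry} we mean a map $f:X\to Y$ with
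$$
\bigl|\,\|f(a)-f(b)\|-\|a-b\|\,\bigr|\le\e,\qquad a,b\in X.
$$
Such a map is {\it nearsurjective} if $\dist(y,f(X))$ is a bounded function of $y\in Y$. Suppose that $f(0)=0$. We ask how much must be known about the range of $f$ in order to find a bijective linear isometry $U:X\to Y$ with
\begin{equation}\label{goal}
\|f(x)-Ux\|\le2\e,\qquad x\in X.
\end{equation}

For surjective maps the problem goes back to D.H. Hyers and S.M. Ulam \cite{HyU}. J. Gevirtz \cite{Gev} solved it with the bound $5\e$, and M. Omladi\v c and P. \v Semrl \cite{OmS} obtained the optimal bound $2\e$. Building on work of S.J. Dilworth \cite{Dil}, P. \v Semrl and J. V\"ais\"al\"a \cite{SeV} proved \eqref{goal} for all nearsurjective maps.

V\"ais\"al\"a \cite[2.12]{Vai} asked whether an asymptotic form of surjectivity would be enough. Put
$$
\varrho(y)=\liminf_{|t|\to\infty}\dist(ty,f(X))/|t|,\qquad\|y\|=1.
$$
I.A. Vestfrid \cite{Ves} obtained \eqref{goal} when $\sup_y\varrho(y)<1/2$. L. Cheng, Q. Shen, W. Zhang and Y. Zhou \cite{CSZZ} weakened this to
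\begin{equation}\label{asym}
\varrho(y)<1/2\quad\text{for every unit vector }y\in Y.
\end{equation}
The number $1/2$ cannot be increased. All these hypotheses concern points of $f(X)$ of arbitrarily large norm.

For isometries no information at infinity is needed. Call the vectors $f(a)-f(b)$ the {\it chords} of $f$. T. Figiel, \v Semrl and V\"ais\"al\"a \cite{FSV} showed that an isometry with $f(0)=0$ is linear if for each unit vector $y$ there are a chord $w$ and $t>0$ with $\|w-ty\|<t/2$. This condition has no scale, so it says nothing when $\e>0$: a small change of $f$ on a small set produces short chords in many directions.

Our main result determines how long the chords must be. Let $\e>0$ and $c>7$. We shall prove \eqref{goal} under the assumption that for each unit vector $y\in Y$ there are a chord $w$ and a number $t>0$ such that
\begin{equation}\label{chord}
t\ge2r+\sqrt{12\e r}+c\e,\qquad\text{where }r=\|w-ty\|.
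\end{equation}
Condition \eqref{asym} implies \eqref{chord} for suitable large $t$, so the theorems on \eqref{goal} quoted above are special cases. At the other extreme, $r=0$, it is enough to have one chord of length at least $c\e$ in each direction. The result fails for every $c<7$. It also fails if the coefficient of $r$ is lowered, or if the square root is replaced by a function of smaller order.

We shall also obtain \eqref{goal} when $f(X)$ comes within $\delta$ of every point of just one ball of radius
\begin{equation}\label{radius}
R>\tfrac32\delta+5\e.
\end{equation}
Here $3/2$ is optimal, but we have not found the best coefficient of $\e$.

In both cases we prove that $f$ is nearsurjective and then apply \cite{SeV}. The starting point is the weak stability formula of Cheng, Dong and Zhang \cite{CDZ}. The new difficulty is that a nonzero functional may be bounded on $f(X)$, a possibility which \eqref{asym} excludes at once. This case is treated in Proposition \ref{key}, and it is the source of the number $7$.

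\section{Nearisometries and linear functionals}

In this section $f:X\to Y$ is an $\e$-nearisometry, $\e\ge0$. We call $(x^*,\varphi)\in X^*\times Y^*$ a {\it Figiel pair} if $\|x^*\|\le1$, $\|\varphi\|\le1$ and
\begin{equation}\label{pair}
|\varphi(f(a)-f(b))-x^*(a-b)|\le3\e
\end{equation}
for all $a,b\in X$. The first lemma is a version of the weak stability formula \cite{CDZ,CCTZ,ChD}, whose idea goes back to Figiel \cite{Fig}. We give the proof because we need the constant $3$ with both $a$ and $b$ arbitrary.

\begin{lemma}\label{weak}
Every $x^*\in X^*$ with $\|x^*\|\le1$ belongs to a Figiel pair.
\end{lemma}
{\bf Proof.} For a finite-dimensional subspace $E\ne\{0\}$ of $X$, let $K_E$ consist of those $(x^*,\varphi)$ in the product of the unit balls of $E^*$ and $Y^*$ which satisfy \eqref{pair} for $a,b\in E$. This set is convex and $w^*$-compact.

Let $u\in E$ be a unit vector at which the norm of $E$ has a derivative $x^*$. Choose $\varphi_n\in Y^*$ of norm one with $\varphi_n(f(nu)-f(-nu))\ge2n-\e$. For $a,b\in E$ we have
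\begin{align*}
\varphi_n(f(a)-f(b))&\ge2n-\e-\|f(nu)-f(a)\|-\|f(b)-f(-nu)\|\\
&\ge2n-\|nu-a\|-\|nu+b\|-3\e,
\end{align*}
and the last expression tends to $x^*(a-b)-3\e$. Since $a$ and $b$ can be interchanged, $(x^*,\varphi)\in K_E$ for any $w^*$-cluster point $\varphi$ of $(\varphi_n)$. Such points $u$ are dense in the unit sphere of $E$. Hence the projection of $K_E$ to $E^*$, being compact and convex, is the whole unit ball.

Now let $x^*\in X^*$ with $\|x^*\|\le1$. The sets $\{\varphi:(x^*|_E,\varphi)\in K_E\}$ are nonempty and $w^*$-compact, and they decrease as $E$ increases. Any $\varphi$ in their intersection will do.\\

Define a seminorm on $Y$ by
$$
q(y)=\sup\{|\varphi(y)|:(x^*,\varphi)\text{ is a Figiel pair}\}.
$$

\begin{lemma}\label{short}
Let $\|y\|=1$ and $t>0$, let $w$ be a chord, and put $r=\|w-ty\|$. Then $t-2r\le4\e+tq(y)$.
\end{lemma}
{\bf Proof.} Write $w=f(a)-f(b)$ and choose a Figiel pair with $x^*(a-b)=\|a-b\|$. Then
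$$
t-r-\e\le\|a-b\|\le\varphi(w)+3\e\le tq(y)+r+3\e.
$$

We therefore look for unit vectors at which $q$ is small. For $\zeta\in Y^*$ put
$$
\omega(\zeta)=\sup_{a,b\in X}\zeta(f(a)-f(b)),\qquad
L=\inf_{\|\zeta\|=1}\omega(\zeta)\in[0,\infty].
$$
By the Hahn-Banach theorem, the closed convex hull of the chords contains every $y\in Y$ with $\|y\|\le L$. The argument for the case $L=\infty$ is essentially known; compare \cite{CSZZ}.

\begin{lemma}\label{infinite}
If $L=\infty$, then either $f$ is nearsurjective or $q(y)=0$ for some unit vector $y$.
\end{lemma}
{\bf Proof.} No nonzero functional is bounded on $f(X)$. Hence, by Lemma \ref{weak}, for each $x^*\in X^*$ there is exactly one $Sx^*\in Y^*$ such that $(Sx^*)\circ f-x^*$ is bounded on $X$. The map $S$ is linear, $\|S\|\le1$, and the Figiel pairs are the pairs $(x^*,Sx^*)$ with $\|x^*\|\le1$. Thus $T=S^*|_Y:Y\to X^{**}$ satisfies $\|Ty\|=q(y)$ and
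\begin{equation}\label{T}
\|T(f(a)-f(b))-(a-b)\|\le3\e,\qquad a,b\in X.
\end{equation}
The convex hull of the chords is dense in $Y$, so $\dist(Ty,X)\le3\e$ for all $y\in Y$. By homogeneity, $T(Y)\subset X$.

For $x\in X$ the vectors $y_n=(f(nx)-f(0))/n$ satisfy $\|y_n\|\to\|x\|$ and $Ty_n\to x$. So the image under $T$ of the unit ball is dense in the unit ball of $X$. As in the proof of the open mapping theorem, it follows that $T(Y)=X$. If $q$ vanishes at no unit vector, then $T$ is an isomorphism, and \eqref{T} gives $\|f(Ty)-f(0)-y\|\le3\e\|T^{-1}\|$ for every $y\in Y$.\\

When $L$ is finite we cannot expect $q$ to have a kernel. The next result is a substitute.

\begin{prop}\label{key}
Suppose that $0<L<\infty$, and let $\eta>0$. Then there are unit vectors $y\in Y$ and $\zeta\in Y^*$ such that
$$
\omega(\zeta)\le L+\eta,\qquad\zeta(y)\ge1/2,\qquad q(y)\le3\e/L+\eta.
$$
\end{prop}
{\bf Proof.} Let $0<s<\min\{\eta,L/4\}$, and choose $\zeta$ of norm one with $\omega(\zeta)\le L+s$. There is a convex combination $p=\sum\lambda_k(f(a_k)-f(b_k))$ with $\|p\|<L$ and $\zeta(p)>L-s$. Put $x=\sum\lambda_k(a_k-b_k)$. Every Figiel pair satisfies $|\varphi(p)-x^*(x)|\le3\e$. In particular, $\|x\|\le L+3\e$ by Lemma \ref{weak}.

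If $n$ is large, the vector $u=(f(nx)-f(0))/n$ satisfies
$$
\|u\|\le\|x\|+s,\qquad|\zeta(u)|\le s,\qquad|\varphi(u)-x^*(x)|\le s
$$
for all Figiel pairs. Set $M=L-2s$ and $v_\kappa=p-\kappa u$ for $0\le\kappa\le1$. Then
$$
\|v_\kappa\|\ge\zeta(v_\kappa)\ge M,\qquad q(v_\kappa)\le3\e+s+(1-\kappa)\|x\|.
$$

If $\|v_1\|\le2M$, we take $v=v_1$. Otherwise, since $\|v_0\|<L<2M$, we can take $v=v_\kappa$ with $\|v\|=2M$. In that case $\kappa\|x\|\ge2M-L-s=L-5s$. Hence $(1-\kappa)\|x\|\le3\e+5s$, and so $q(v)\le6\e+6s$. In both cases $y=v/\|v\|$ satisfies $\zeta(y)\ge1/2$ and $q(y)\le(3\e+3s)/M$. It remains to choose $s$ small enough.

\section{Nonsurjective nearisometries with long chords}

This section contains the two examples which show that \eqref{chord} is sharp. The first one concerns large values of $r$.

\begin{prop}\label{root}
For every $M\ge41$ there is a $1$-nearisometry $f:X\to Y$ with $f(0)=0$ which is not nearsurjective and has the following property. For each unit vector $y\in Y$ there are a chord $w$ and $t>0$ such that $r=\|w-ty\|$ satisfies
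$$
r\le M^2,\qquad t-2r\ge M/10-2.
$$
\end{prop}
{\bf Proof.} For $y\in\R^5$ let $m(y)$ be the mean of the coordinates, and put $\psi(y)=y_1+(M-1)m(y)$. Let $Y$ be $\R^5$ with the norm $\max\{\|y\|_\infty,|\psi(y)|\}$. On $X=\ker m$ this is the maximum norm. With $e=(1,1,1,1,1)$, define
$$
f(x)=x+\lambda(x)e,\qquad\lambda(x)=\min\{(\|x\|-x_1)/M,\,1\}.
$$
We have $0\le\lambda\le1$, and $\psi(f(x))=\min\{\|x\|,x_1+M\}$ is $1$-Lipschitz. Hence $f$ is a $1$-nearisometry. It is not nearsurjective, since $m\circ f$ is bounded.

For fixed $x$, the continuous function $b\mapsto\lambda(b+x)-\lambda(b)$ equals $\lambda(x)$ at $b=0$ and vanishes at $b=(-n,n,0,0,0)$ for large $n$. Therefore $x+se$ is a chord whenever $0\le s\le\lambda(x)$.

Let $\|y\|=1$. The set of chords is symmetric, so we may assume that $m(y)\ge0$. Then $y_1\le\psi(y)$ and $m(y)\le2/(M-1)\le1/20$. The number $\beta=\max\{y_1,|y_2|,\dots,|y_5|\}$ satisfies $m(y)\le\beta\le1$ and $y_1\ge-4\beta$. If $\beta<1/8$, then $\|y\|_\infty<1/2$, whence $\psi(y)=1$ and $m(y)\ge1/(2M)$. Thus $\beta\ge1/(2M)$ in every case. Put
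$$
t=\frac M{5\beta},\qquad\rho=\frac t2-\frac M{20}.
$$
Then $t/4\le\rho\le M^2/5$.

Choose $j\ge2$ with $|y_j|$ maximal. Set $z_1=\rho$ and $z_j=\pm\rho$, with $z_jy_j\ge0$. Since $0\le5tm(y)\le\rho$, the other three coordinates of $z$ can be chosen in $[-\rho,\rho]$ so that $x=ty+z\in X$. Both $\|x\|$ and $x_1+M$ are at least $\rho+M/5\ge t-\rho$. Hence
$$
\psi(x+\lambda(x)e)\ge t\psi(y)-\rho,\qquad\psi(x)=ty_1+\rho\le t\psi(y)+\rho.
$$
Consequently some chord $w=x+se$ with $0\le s\le\lambda(x)$ satisfies $|\psi(w-ty)|\le\rho$. Then $r\le\rho+1$, which gives both inequalities.\\

The second example is defined on $c_0$, with coordinates $x_0,x_1,\dots$ and unit vectors $e_0,e_1,\dots$. Each new coordinate will be used to create one prescribed chord.

We need some notation. For $\alpha\ge0$ put $[s]_\alpha=\max\{-\alpha,\min\{s,\alpha\}\}$. The function $J(s)=s-[s]_3/6$ is an odd, increasing, $1$-Lipschitz bijection of $\R$. A point $x\in c_0$ is {\it beyond} $x'$ if
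$$
x_0-x_0'\ge\sup_{i\ge1}|x_i-x_i'|+12.
$$
For sets we require this for all pairs of points. If $\|a^k-b^k\|\ge6$, we write $B_k$ for the union of the closed balls of radius $3$ about $a^k$ and $b^k$, and
$$
\mu_k(x)=(1-\|x-a^k\|/3)^+-(1-\|x-b^k\|/3)^+.
$$
This function is $1/3$-Lipschitz and vanishes outside $B_k$. Moreover, $\mu_k(a^k)=1$ and $\mu_k(b^k)=-1$.

\begin{lemma}\label{block}
Let $j\ge1$, let $A\subset c_0$ be a nonempty finite set on which $x_j=0$, and let $g:A\to[-1,1]$ be $1/3$-Lipschitz. Let $a,b$ be beyond $A$, with $a_j=3$ and $b_j=-3$, and let $\Omega$ be the set of points beyond $A\cup\{a,b\}$. Then there are functions $F,H_1,\dots,H_4:c_0\to\R$ and signs $\tau_1,\dots,\tau_4$ with the following properties.

{\rm(a)} On $A$ we have $F=3g/2$, and $H_m-\tau_mg/2$ is constant. Moreover, $F(a)-F(b)=3$ and $H_m(a)-H_m(b)=\tau_m$.

{\rm(b)} On $\Omega$ we have $F(x)=J(x_j)$ and $H_m=0$.

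{\rm(c)} Let $(a^k,b^k)$ be a finite or infinite sequence of pairs with $\|a^k-b^k\|\ge6$ and $a^k_j=-b^k_j$, such that each $B_k$ lies in $\Omega$ and is beyond its predecessors. Let $G_m=H_m+\sum_k\beta_{km}\mu_k$, where $|\beta_{km}|\le1$. Then each $G_m$ is $1/3$-Lipschitz with values in $[-1,1]$. The map $\Phi=(F,F+G_1,\dots,F+G_4)$ satisfies
\begin{equation}\label{up}
\|\Phi(x)-\Phi(x')\|_\infty\le\|x-x'\|+1
\end{equation}
for all $x,x'$, and
\begin{equation}\label{low}
\|\Phi(x)-\Phi(x')\|_\infty\ge\|x-x'\|-1
\end{equation}
whenever $|x_j-x_j'|=\|x-x'\|$ and $\{x,x'\}\ne\{a,b\}$.
\end{lemma}
{\bf Proof.} Let $\mathcal M$ be the class of functions $h:c_0\to\R$ for which $h(x)+x_j/6$ is $1/6$-Lipschitz. It contains the constants and is closed under finite maxima and minima. Its members are $1/3$-Lipschitz, and
\begin{equation}\label{class}
x_j+h(x)+h'(x)\ \text{ is $1$-Lipschitz for all }h,h'\in\mathcal M.
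\end{equation}

Extend $g$ to a $1/3$-Lipschitz function on $c_0$ by McShane's theorem, and truncate the extension so that $|g(x)|\le(1-\dist(x,A)/3)^+$. Then
$$
u(x)=[g(x)/2-x_j/6]_{1/2}
$$
belongs to $\mathcal M$. For $\sigma=\pm1$ there is $h_\sigma\in\mathcal M$ equal to $\sigma$ on $A$, to $-\sigma$ on $\{a,b\}$, and to $0$ on $\Omega$. This again follows from McShane's theorem, because points in two different ones of these sets satisfy $\|x-x'\|\ge|x_j-x_j'|+12$.

Put $S=A\cup\{a,b\}$. Let $\rho=2u$ on $S$ and $\rho=0$ elsewhere. Identify the indices $m$ with the four pairs $(\sigma,\nu)$ of signs, and define
$$
F=x_j+u+\rho,\qquad H_m=[h_\sigma]_{1/2-\nu u},\qquad\tau_m=-\sigma\nu.
$$
On $A$ we have $u=g/2$ and $H_m=\sigma(1/2-\nu u)$. On $\{a,b\}$ we have $H_m=-\sigma(1/2-\nu u)$, with $u(a)=-1/2$ and $u(b)=1/2$. This gives (a), and (b) is immediate.

Each $H_m$ is $1/3$-Lipschitz with values in $[-1,1]$. The same holds for $G_m$, since every segment splits into finitely many closed subsegments on each of which $G_m$ equals $H_m$ or some $\beta_{km}\mu_k$.

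Set $K_m=u+H_m$. By \eqref{class}, the functions $x_j+u$ and $x_j+K_m$ are $1$-Lipschitz. Indeed, the latter is obtained by maxima and minima from $x_j+u+h_\sigma$, $x_j+\nu/2$ and $x_j+2u-\nu/2$. If $\nu=1$, then $K_m\le1/2$, with equality where $h_\sigma=1$. If $\nu=-1$, then $K_m\ge-1/2$, with equality where $h_\sigma=-1$. Hence at each point of $S$ one of the functions $K_m$ attains its maximum over $c_0$, and another attains its minimum.

Write $d=\|x-x'\|$ and $\Delta h=h(x)-h(x')$. We first prove \eqref{low}, assuming that $x_j-x_j'=d>0$. If neither point is in $S$, then $\Delta F=d+\Delta u\ge d-1$. Suppose that one of them is in $S$. The points are not both in $A$, they are not $a$ and $b$, and neither is beyond the other. So the other point lies outside $S\cup\Omega$. Thus $|\Delta\rho|\le1$, and all $\mu_k$ vanish at both points. By the preceding paragraph there is $m$ with $\Delta K_m\ge0$, and then
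$$
\Delta(F+G_m)=d+\Delta K_m+\Delta\rho\ge d-1.
$$

We turn to \eqref{up}. Each coordinate of $\Phi$ is a $1$-Lipschitz function plus a term which is bounded by $1$ and vanishes outside the sets $A$, $\{a,b\}$ and $B_k$. So we may assume that both points lie in these sets. If they lie in different ones, then $d\ge|x_j-x_j'|+12$, and \eqref{up} holds because each coordinate of $\Phi(x)$ is within $5/2$ of $x_j$. If both lie in $A$, or both in $\{a,b\}$, then (a) bounds the left side of \eqref{up} by $2d/3$.

Finally let $x,x'\in B_k$. On this set each coordinate of $\Phi$ has the form $J(x_j)+\beta\mu_k$ with $|\beta|\le1$. Hence we may assume that $\Delta\mu_k>1$. Then
$$
\Delta\mu_k=2-s/3,\qquad\text{where }s=\|x-a^k\|+\|x'-b^k\|,
$$
and $d\ge6-s$. With $\ell=|[x_j]_3-[x_j']_3|$ we have
$$
d-|J(x_j)-J(x_j')|=d-|x_j-x_j'|+\ell/6.
$$
It suffices to show that this is at least $1-s/3$. If $|a^k_j|\le3$, then $\ell\ge|x_j-x_j'|-s$, and the expression is at least $(d-s)/6\ge1-s/3$. If $|a^k_j|>3$, then $\ell\ge6-s$, and the expression is at least $1-s/6$. This proves the lemma.

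\begin{prop}\label{seven}
For each $\eta>0$ there are a Banach space $Y$ and a $(1+\eta)$-nearisometry of $c_0$ into $Y$ which maps $0$ to $0$, is not nearsurjective, and has chords $w^j$ with $\|w^j\|\ge7$ whose directions $w^j/\|w^j\|$ are dense in the unit sphere of $Y$.
\end{prop}
{\bf Proof.} We consider real families $y$ made up of blocks. Block $0$ is $(y_0,y_{01})$, and block $j\ge1$ is $(y_j,y_{j1},\dots,y_{j4})$. Put $|y|=\sup_{j,m}|y_{jm}|$. Let $Z$ be the Banach space of those families for which
$$
\|y\|=\max\Bigl\{\sup_{j\ge0}|y_j|,\ \sup_{j\ge1,\,m}|y_j+y_{jm}|,\ \tfrac72|y|\Bigr\}
$$
is finite. We shall construct a map $f=(F_j,G_{jm}):c_0\to Z$ recursively. We begin with $F_0(x)=x_0$, $G_{01}(x)=(1-\|x\|/3)^+$ and $A_1=\{0,3e_0\}$.

The construction also produces increasing finite sets $A_j\subset\operatorname{span}\{e_0,\dots,e_{j-1}\}$. We number their points $z_1,z_2,\dots$ in order of appearance, so that $z_1,\dots,z_j\in A_j$. Fix a list $\lambda^1,\lambda^2,\dots$, with repetitions, of all finitely supported rational sequences, such that $\lambda^j$ is supported in $\{1,\dots,j\}$.

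At the beginning of step $j\ge1$ we have $A_j$ and the blocks $i<j$ of $f$. The functions $G_{im}$ will still be modified, but not on $A_j$. Hence the blocks $i<j$ of
$$
v^j=\sum_n\lambda^j_n\,(f(z_n)-f(0))
$$
are already known. If $v^j_{im}=0$ for all $i<j$ and all $m$, we replace $v^j$ by $f(3e_0)-f(0)$. Let $w=w^j$ be the positive multiple of $v^j$ with
\begin{equation}\label{two}
\max_{i<j,\,m}|w_{im}|=2.
\end{equation}
Define $\gamma_0=w_0/2$ and $\gamma_j=3$, and let $2J(\gamma_i)=w_i$ for $0<i<j$. Put
$$
a^j=Te_0+\sum_{i\le j}\gamma_ie_i,\qquad b^j=Te_0-\sum_{i\le j}\gamma_ie_i,
$$
with $T$ so large that $B_j$ is beyond $A_j$ and beyond $B_1,\dots,B_{j-1}$. Add $(w_{im}/2)\mu_j$ to $G_{im}$ for all $i<j$ and all $m$.

Next choose an index $(i,m)$ with $i<j$, and a sign, such that $\pm w_{im}=2$. Apply Lemma \ref{block} to $A_j$, $a^j$, $b^j$ and $g=\pm G_{im}|_{A_j}$. This gives $F_j$ and the initial versions $H_1,\dots,H_4$ of $G_{j1},\dots,G_{j4}$. The lemma is applicable because $G_{im}$ is at every stage $1/3$-Lipschitz with values in $[-1,1]$. For $i\ge1$ this is part (c) of the lemma. For $i=0$ it holds because the supports of the summands are disjoint. We end the step by choosing $A_{j+1}\supset A_j\cup\{a^j,b^j\}$, adding rational points in such a way that $A=\bigcup A_j$ is dense in $c_0$.

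We claim that $w^j$ is a chord of the resulting map $f$. Let $W_j$ be the span of the vectors $f(z)-f(0)$, $z\in A_j$. By Lemma \ref{block}(a), block $j$ of any $y\in W_j$ equals
$$
\pm\tfrac12y_{im}\,(3,\tau_1,\dots,\tau_4),
$$
with the index and sign chosen at step $j$. The spaces $W_j$ increase. Hence a vector $y\in W_j$ is determined by its blocks $i<j$, and $|y|$ is attained in these blocks. Now $w^j\in W_j$ and $f(a^j)-f(b^j)\in W_{j+1}$. These two vectors agree in the blocks $i<j$, by (b) and the choice of $\gamma_i$ and of the added multiples of $\mu_j$. By (a), both have block $j$ equal to $(3,\tau_1,\dots,\tau_4)$. Thus $w^j=f(a^j)-f(b^j)$, and $\|w^j\|\ge7$ by \eqref{two}.

The map $f$ is a $1$-nearisometry. Indeed, let $d=\|x-x'\|$. The upper estimate follows from \eqref{up} and
$$
\tfrac72|G_{jm}(x)-G_{jm}(x')|\le\min\{7d/6,7\}\le d+1.
$$
For the lower estimate choose $j$ with $d=|x_j-x_j'|$. If $j=0$, use $F_0$. If $j\ge1$, use \eqref{low}, except for the pair $\{a^j,b^j\}$, where $d=6$ and the chord has norm at least $7$.

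Let $Y$ be the closure of $\bigcup W_j$. The seminorm $|\cdot|$ is continuous and nonzero on $Y$. So the rational combinations $v$ of the vectors $f(z_n)-f(0)$ with $|v|\ne0$ are dense in $Y$. Each of them has some $w^j$ as a positive multiple, and hence the directions of the $w^j$ are dense.

Finally choose $\pi:c_0\to A$ with $\|\pi(x)-x\|\le\eta/2$ for all $x$ and $\pi(x)=x$ on $A$. Then $x\mapsto f(\pi(x))-f(0)$ is a $(1+\eta)$-nearisometry into $Y$ which has all the chords $w^j$. It is not nearsurjective, because the nonzero functional $y\mapsto y_{01}$ is bounded on its range.

\section{Criteria for nearsurjectivity in general Banach spaces}

We shall use the following theorem of \v Semrl and V\"ais\"al\"a \cite[Theorem 3.5]{SeV}.

\begin{lemma}\label{SV}
If $f:X\to Y$ is a nearsurjective $\e$-nearisometry with $f(0)=0$, then \eqref{goal} holds for some bijective linear isometry $U:X\to Y$.
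\end{lemma}

We first show that one ball can take the place of the whole space.

\begin{theorem}\label{ball}
Let $\e,\delta\ge0$, and let $f:X\to Y$ be an $\e$-nearisometry with $f(0)=0$. Suppose that every point of some closed ball of radius $R>\frac32\delta+5\e$ in $Y$ is within $\delta$ of a point of $f(X)$. Then there is a bijective linear isometry $U:X\to Y$ with $\|f(x)-Ux\|\le2\e$ for all $x\in X$.

The coefficient $3/2$ cannot be lowered.
\end{theorem}
{\bf Proof.} Let $y_0$ be the center of the ball, and put $t=2R-\delta$. Then $t-2\delta>10\e$. Given a unit vector $y$, choose $a$ with $\|f(a)-y_0-Ry\|\le\delta$. The point $f(a)-ty$ lies in the ball, so there is $b$ with
$$
\|f(a)-f(b)-ty\|\le\delta.
$$
Since $y$ is arbitrary, $L\ge t-\delta>t/2$.

Suppose that $f$ is not nearsurjective, and let $\eta>0$. Lemma \ref{infinite} or Proposition \ref{key} gives a unit vector $y$ with $q(y)\le6\e/t+\eta$. By Lemma \ref{short}, $t-2\delta\le10\e+\eta t$, which is false for small $\eta$. Hence Lemma \ref{SV} applies.

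For the last assertion let $\delta>0$, give $\R^2$ the maximum norm, and consider the isometry
$$
f(s)=\bigl(s,\ \dist(s,2\delta{\bf Z})-\delta/2\bigr),\qquad s\in\R.
$$
Each point $(s,v)$ with $|v|\le3\delta/2$ is within $\delta$ of a vertex of this broken line, but $f$ is not nearsurjective.\\

We can now prove our main result.

\begin{theorem}\label{main}
Let $\e>0$ and $c>7$, and let $f:X\to Y$ be an $\e$-nearisometry with $f(0)=0$. Suppose that for each unit vector $y\in Y$ there are $a,b\in X$ and $t>0$ such that $r=\|f(a)-f(b)-ty\|$ satisfies
\begin{equation}\label{hyp}
t\ge2r+\sqrt{12\e r}+c\e.
\end{equation}
Then there is a bijective linear isometry $U:X\to Y$ such that
$$
\|f(x)-Ux\|\le2\e,\qquad x\in X.
$$

The statement is false for every $c<7$. It is also false if \eqref{hyp} is replaced by $t\ge2r+\e h(r/\e)$, where $h:[0,\infty)\to\R$ is any nondecreasing function with $h(s)=o(\sqrt s)$ as $s\to\infty$. In particular, the coefficient $2$ in \eqref{hyp} cannot be lowered.
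\end{theorem}
{\bf Proof.} We first show that $L\ge c\e$. Let $\|\zeta\|=1$ and $0<s<1/2$, and apply the hypothesis to a unit vector $y$ with $\zeta(y)\ge1-s$. Since $r\le(t-c\e)/2$ and $t\ge c\e$, we get
$$
\omega(\zeta)\ge(1-s)t-r\ge(1/2-s)t+c\e/2\ge(1-s)c\e.
$$
Letting $s\to0$ gives the claim.

Assume that $L<\infty$. For $\eta>0$ put $\theta=3\e/L+\eta$. As $\eta\to0$,
$$
(2L+2\eta-7\e)\,\frac{2\theta}{1-\theta}\ \longrightarrow\ \frac{6\e(2L-7\e)}{L-3\e}<12\e.
$$
Since $L>7\e$, we can fix $\eta$ so that $\theta\le3/7$ and the expression on the left is at most $12\e$. Take $y$ and $\zeta$ from Proposition \ref{key}. Let $t,r$ be given by the hypothesis for this $y$, and put $d=t-2r>7\e$.

Applying $\zeta$ to the chord gives $t/2-r\le\omega(\zeta)\le L+\eta$. Thus
\begin{equation}\label{first}
d-7\e\le2L+2\eta-7\e.
\end{equation}
Lemma \ref{short} gives $d\le4\e+\theta(d+2r)$. Since $4/(1-\theta)\le7$, this implies
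\begin{equation}\label{second}
d-7\e\le\frac{2\theta}{1-\theta}\,r.
\end{equation}
Multiplying \eqref{first} and \eqref{second}, we obtain $(d-7\e)^2\le12\e r$. This contradicts \eqref{hyp}.

Hence $L=\infty$. By \eqref{hyp} and Lemma \ref{short}, $q(y)>0$ for every unit vector $y$. So $f$ is nearsurjective by Lemma \ref{infinite}, and Lemma \ref{SV} provides $U$.

It remains to prove the sharpness. Let $0\le c<7$, and choose $\e=1+\eta>1$ with $c\e<7$. Consider the map of Proposition \ref{seven}. Given a unit vector $y$ and $s>0$, there is a chord $w$ with $t=\|w\|\ge7$ and $r=\|w-ty\|\le st$. Then
$$
2r+\sqrt{12\e r}+c\e\le t\bigl(2s+\sqrt{12\e s/7}+c\e/7\bigr),
$$
which is less than $t$ for small $s$. So \eqref{hyp} holds, although the map is not nearsurjective.

If $h$ is as in the statement, choose $M\ge41$ with $h(M^2)\le M/10-2$. The map of Proposition \ref{root} is then a counterexample with $\e=1$. Finally, for $\kappa<2$ there is a constant $C$ such that $\kappa r+\sqrt{12\e r}+c\e\le2r+C\e$ for all $r\ge0$. Hence the last assertion follows by taking $h=C$.

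\begin{rems}\rm
1. The hypothesis of Theorem \ref{main} is also necessary, since a nearsurjective map satisfies \eqref{hyp} with $b=0$ and $t$ large. The bound $2\e$ is optimal even for surjective maps \cite{OmS}.

2. We do not claim that the factor $12$ in \eqref{hyp} or the coefficient $5$ in \eqref{radius} is optimal. For $\delta=0$, Theorem \ref{main} shows that $R>7\e/2$ is enough.
\end{rems}

\end{document}
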